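\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\bar n}
\newcommand{\na}{\bar a}
\begin{document}

\begin{center}
{\Large\bf Mermin Pentagrams: The Fifty Three-Qubit Orbits\\[2pt]
and an Exact Count for Any Number of Qubits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

\noindent{\bf Abstract}

\noindent
For every $N\ge3$ we derive closed formulas for the numbers of $N$-qubit Mermin pentagrams with one, three and five negative contexts. For three qubits we show that the pentagrams form exactly 50 orbits under the full sign-preserving automorphism group of the polar space. This proves that the 45 types of Saniga, Holweck and Jaffali are complete, refines them as far as this geometry allows, gives the size of each type and corrects their distribution on the symmetric Klein quadric. Of the 28 conceivable combinations of signs of contexts and Fano planes, 17 occur for $N=3$ and all occur for $N\ge4$. Finally, the $2^{19}$ admissible ways of signing the lines of the five Fano planes become equally frequent as $N$ grows. No proof uses a computer.

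\noindent\hrulefill

\section{Introduction}
Mermin's pentagram \cite{mer} proves quantum contextuality with ten Pauli observables and five contexts. Each context consists of four commuting observables whose product is plus or minus the identity, each observable is shared by a different pair of contexts, and an odd number of contexts are negative. A computer search by Planat, Saniga and Holweck \cite{psh} gave 12\,096 three-qubit pentagrams, of which 7884, 4104 and 108 have one, three and five negative contexts. L\'evay and Szab\'o \cite{ls} explained the total geometrically, and L\'evay, Planat and Saniga \cite{lps} did the same for the 336 pentagrams made of symmetric observables. Using the Fano plane spanned by each context \cite{salev}, Saniga, Holweck and Jaffali \cite{shj} then found 45 types of pentagrams; they tested completeness by random sampling and did not determine the sizes of the types. Saniga \cite{san} later split types 28 and 37, which raised the number to 47. Doilies have been counted for all $N$ and sorted by negative lines, by computer, for $N\le5$ \cite{doi}, but we know of no count of pentagrams by signs beyond $N=3$.

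In this paper we complete the three-qubit classification (Theorem 1) and then remove the restriction on the number of qubits. Theorem 2 counts the pentagrams with a given number of negative contexts, and Theorem 3 determines how the signs of contexts and Fano planes can be combined. Contexts have four elements throughout; the higher-rank analogs discussed in \cite[Sec.~5.4]{new}, whose contexts are larger, are different objects.

\section{$N$-Qubit Observables and Positive/Negative Fano Planes}
Encode the Pauli matrices $I,X,Z,Y$ as $(0,0),(1,0),(0,1),(1,1)$, so that $(x,z)$ stands for $i^{xz}X^xZ^z$. A vector $u\in\F_2^{2N}$ then gives an observable $P_u$, written as a word of $N$ letters. Two observables commute exactly when the standard symplectic form $\langle u,u'\rangle$ vanishes, and the totally isotropic subspaces form the polar space $W(2N-1,2)$. The {\it sign} of a line, plane or context is the sign of the product of its observables. We put
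\[
q=4^N,\qquad \Delta=(q-1)(q-4)(q-16).
\]

Number the contexts of a pentagram $1,\dots,5$. Its observables are then indexed by the edges of the complete graph $K_5$ (cf.\ \cite{ark}), and we always list them in the order
\begin{equation}\label{order}
12,\ 13,\ 14,\ 15,\ 23,\ 24,\ 25,\ 34,\ 35,\ 45.
\end{equation}
Let $V$ be the binary vector space generated by the edges $e_{ij}$, subject to the relations that the four edges at each vertex sum to zero. Give $V$ the alternating form for which two edges have product 1 exactly when they are disjoint. The six edges avoiding vertex 5 form a symplectic basis. The dual $V^*$ consists of the subgraphs of $K_5$ with all degrees even. The first lemma is essentially known; see \cite{ls} for $N=3$ and \cite{tlc} for the general method.

\begin{lemma}
Pentagrams with numbered contexts correspond bijectively to isometric embeddings $\varphi:V\to\F_2^{2N}$. There are $q^3\Delta/2^{15}$ of these, and each pentagram arises from $120$ of them.
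\end{lemma}

\begin{proof}
Let $u_{ij}$ be vectors that are mutually orthogonal and sum to zero at every vertex, and write $P_{ij}$ for their observables. If $\{a,b,c,d,e\}=\{1,\dots,5\}$, pairing $u_{ab}$ with the relation at $c$ gives $\langle u_{ab},u_{cd}\rangle=\langle u_{ab},u_{ce}\rangle$. As the Petersen graph is connected, all disjoint pairs have the same product $\delta$. Eliminating the $P_{i5}$, the product of the five signs is
\[
(P_{12}P_{13}P_{14})(P_{12}P_{23}P_{24})(P_{13}P_{23}P_{34})(P_{14}P_{24}P_{34})=(-1)^\delta .
\]
So we have a pentagram exactly when $\delta=1$. Three mutually orthogonal hyperbolic pairs can be chosen in $\prod_{j=0}^2(4^{N-j}-1)4^{N-j}/2=q^3\Delta/2^{15}$ ways.
\end{proof}

Context $v$ spans a Fano plane, whose three further points $e_{va}+e_{vb}$ are said to be at infinity. The five planes form a {\it Fano pentad} \cite{san}, with 25 points and 35 lines. Let $s_v$ be the sign of context $v$ and $f_v$ the sign of its plane. A qubit is {\it full} on a set of observables if each of $X,Y,Z$ appears in that position. The {\it reversal} $\rho_k$ exchanges $X$ and $Z$ on qubit $k$.

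\begin{lemma}
(i) The reversal $\rho_k$ changes the sign of a line or context exactly when qubit $k$ is full on it. (ii) A Fano plane with $r$ full qubits has sign $(-1)^r$.
\end{lemma}

\begin{proof}
(i) A full qubit shows $X,Y,Z$ once each and contributes a factor $\pm i$, which $\rho_k$ negates. On any other qubit the letters $X,Y,Z$ occur in pairs, and renaming them does not affect the product.

(ii) Every point is on three lines, so the sign of a plane is the product of the signs of its lines. Number the points modulo 7 so that the lines are the ordered triples $(j,j+1,j+3)$. A qubit that is not full contributes 1 to each. A full qubit shows $I$ at exactly one point, which we may take to be 0. Up to a permutation of letters it shows $X$ at $1,3$, $Y$ at $2,6$ and $Z$ at $4,5$. The four lines missing 0 then contribute $(XYZ)(YXZ)(XZY)(ZYX)=-1$. A permutation of letters negates all four factors or none.
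\end{proof}

For $N=3$ we use the terminology of \cite{shj}. An observable is of type $A$, $B$ or $C$ if it has one, two or three letters other than $I$. A plane is negative (type $n$) when $r=3$. When $r=0$ it has three points of type $A$ and no negative line (type $c$). Commutativity excludes $r=1$. When $r=2$ the plane is spanned by a point of type $A$ and a line supported on the two full qubits. It then has four negative lines (type $a$) if that line is negative, and none (type $b$) otherwise. The {\it type of a pentagram} consists of its number of negative contexts, the numbers $O_A,O_B,O_C$ of its observables of each type, and the numbers of its planes of each type.

\section{Fine Structure of Three-Qubit Pentagrams}
Let $\Lambda=S_3\wr S_3$, of order 1296, be the group that permutes the three qubits and the letters $X,Y,Z$ on each of them. Let $\Gamma$, of order 324, be the subgroup in which the three letter permutations have equal parity.

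The group $\Gamma$ consists of {\it all} automorphisms of $W(5,2)$ that preserve the signs of lines. Indeed, the points on no negative line are exactly those of type $A$. Such an automorphism therefore permutes the three anticommuting triples of these points and lies in $\Lambda$. A line has no or two full qubits, and every pair of qubits occurs, so Lemma 2(i) gives the parity condition. Hence no invariant of the signed polar space can separate two pentagrams in the same $\Gamma$-orbit.

\begin{theorem}
The three-qubit Mermin pentagrams form $21$ orbits under $\Lambda$ and $50$ orbits under $\Gamma$, listed in Tables 1 and 2. There are exactly $45$ types. In the numbering of \cite{shj}, each of the types $24,28,35,37,44$ is a union of two $\Gamma$-orbits, and every other type is a single orbit. An orbit of size $m$ contains $m/27$ pentagrams of symmetric observables if it comes from rows $8$--$21$ of Table 1, and none otherwise.
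\end{theorem}

\begin{table}[t]
\caption{The 21 orbits of frames. Column $\nu$ gives the number of frames in the orbit. The observables are in the order (\ref{order}). The last column gives elements of $G$ that fix the frame.}
\medskip\centering
\resizebox{\textwidth}{!}{
\begin{tabular}{|r|l|r|l|c|l|}
\hline\hline
Row & Frame & $\nu$ & Pentagram & $O_A,O_B,O_C$ & Symmetries\\ \hline
1 & [1,2,3] [4,5,6] [7,123,8] & 10 & \texttt{ZXX IIX XZX YYX XYX XXZ ZYZ YXX ZZX YZZ} & 1,0,9 & $(13)(45)$\\
2 & [6,7,8] [1,2,3] [4,123,5] & 60 & \texttt{YZX ZIY ZXI YYZ YXZ ZXX ZZZ YYX ZZI YYI} & 0,4,6 & $(13)(45)$\\
3 & [1,4,7] [2,3,8] [5,238,6] & 15 & \texttt{IXY XIY ZZZ YYZ ZZX YIY XYX IYY YXX XXZ} & 0,4,6 & $\iota,\ (14)(56)$\\
4 & [2,3,7] [1,4,8] [5,148,6] & 15 & \texttt{YZI ZYI IIZ XXZ IIX ZXI XYX XZI YXX YYZ} & 2,4,4 & $\iota,\ (14)(56)$\\
5 & [1,2,7] [3,4,8] [5,348,6] & 60 & \texttt{IYY ZYI XXX YXZ XXZ YIY ZZZ YZI IIZ XYZ} & 1,4,5 & $\tau'$\\
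6 & [1,4,7] [2,3,5] [6,235,8] & 60 & \texttt{IXY XZZ ZZX YXI ZIY YZZ XYZ IYY YXZ XYI} & 0,5,5 & $\iota$\\
7 & [2,3,7] [1,4,5] [6,145,8] & 60 & \texttt{YZI ZXX IIX XYI IZY ZYX XYZ XZI YXZ YXI} & 1,5,4 & $\iota$\\ \hline
8 & [1,238,4] [2,568,3] [5,148,6] & 5 & \texttt{IXI ZII IIZ ZXZ IIX XII XXX IZI ZZX XZZ} & 6,0,4 & $\iota,\ (14)(56)$\\
9 & [1,237,4] [2,567,3] [5,147,6] & 5 & \texttt{YZY XYY YYX XZX YYZ ZYY ZZZ YXY XXZ ZXX} & 0,0,10 & $\iota,\ (14)(56)$\\
10 & [1,348,2] [3,568,4] [5,128,6] & 20 & \texttt{IZI YZY XZX ZZZ XZZ XII IIZ XYY YYZ XXZ} & 3,0,7 & $(146)(235)$\\
11 & [7,145,8] [1,235,4] [2,578,3] & 30 & \texttt{XIZ XXI XII XXZ ZYY XZI ZXX XIX ZZZ XZX} & 1,4,5 & $\iota$\\
12 & [7,125,8] [1,345,2] [3,578,4] & 60 & \texttt{XIX ZIZ ZXZ XXX XZX XZI XII ZXI XYY XZZ} & 1,4,5 & $\tau'$\\
13 & [7,168,5] [8,123,6] [2,157,3] & 120 & \texttt{ZIX IZI ZZI IIX YIY YXY ZXX ZIZ XZX YYX} & 2,4,4 & \\
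14 & [7,168,5] [8,134,6] [3,157,4] & 60 & \texttt{ZIZ IXZ ZXZ IIZ YYX YXY ZZI ZYY XXI YYZ} & 1,4,5 & $\tau$\\
15 & [7,268,5] [8,234,6] [3,257,4] & 60 & \texttt{ZIZ IXZ XZX YYX IIZ IZI ZZI XII XXI IIX} & 4,4,2 & $\tau$\\
16 & [7,168,5] [8,124,6] [2,157,4] & 60 & \texttt{ZYY IXZ ZXZ IYY YYX YXY ZXX ZIZ XZX YIY} & 0,4,6 & $\tau'$\\
17 & [7,368,5] [8,234,6] [2,357,4] & 60 & \texttt{XII IXZ XZX IYY IIZ IZI XZZ ZIZ ZXZ YIY} & 3,4,3 & $\tau'$\\
18 & [7,148,5] [1,238,4] [2,578,3] & 60 & \texttt{XIZ IZI XII IZZ YIY IXI ZXX XIX ZZZ IXX} & 3,5,2 & $\iota$\\
19 & [7,238,5] [2,148,3] [1,578,4] & 60 & \texttt{ZXI YYZ XYY IXX YYI YYX ZXX ZZI ZZZ IZZ} & 0,5,5 & $\iota$\\
20 & [7,128,5] [1,348,2] [3,578,4] & 120 & \texttt{XIX YYZ ZXZ IZX IXX IXI XII ZXI XYY IXZ} & 2,5,3 & \\
21 & [7,138,5] [1,248,3] [2,578,4] & 120 & \texttt{ZXI YYZ ZXZ YYI IXX IXI ZXX XIX ZZZ YIY} & 1,5,4 & \\
\hline\hline
\end{tabular}}
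\end{table}

\begin{table}[t]
\caption{The 50 orbits of $\Gamma$. An orbit is named by its row in Table 1 and the orientations it contains. The five symbols are the types of planes $1,\dots,5$ in the first listed orientation, with a bar when the {\it context} is negative. Column $T$ is the type number of \cite{shj}, and $m$ is the number of pentagrams.}
\medskip\centering\small
$\begin{array}{|l|c|r|r||l|c|r|r|}
\hline\hline
\text{Orbit}&\text{Planes}&T&m&\text{Orbit}&\text{Planes}&T&m\\ \hline
1{:}\,03 & b\,\nn\,b\,\nn\,\nn & 8 & 54 & 13{:}\,3 & c\,a\,b\,\nn\,b & 37 & 324\\
1{:}\,12 & \na\,\nn\,\na\,\nn\,\nn & 2 & 54 & 14{:}\,03 & c\,n\,\nn\,\nn\,\na & 10 & 324\\
2{:}\,01 & \nn\,\nn\,\nn\,b\,a & 6 & 324 & 14{:}\,1 & c\,n\,n\,\nn\,b & 26 & 162\\
2{:}\,23 & n\,\nn\,n\,a\,b & 24 & 324 & 14{:}\,2 & c\,\nn\,\nn\,\nn\,b & 12 & 162\\
3{:}\,0123 & \nn\,n\,n\,\nn\,\nn & 4 & 162 & 15{:}\,03 & n\,c\,c\,c\,\na & 43 & 324\\
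4{:}\,0123 & b\,\na\,\na\,b\,\nn & 17 & 162 & 15{:}\,1 & \nn\,c\,c\,c\,b & 44 & 162\\
5{:}\,0 & n\,\nn\,b\,n\,b & 25 & 162 & 15{:}\,2 & \nn\,c\,c\,c\,b & 44 & 162\\
5{:}\,12 & \nn\,n\,\na\,n\,\na & 9 & 324 & 16{:}\,03 & b\,\nn\,n\,a\,n & 24 & 324\\
5{:}\,3 & \nn\,\nn\,b\,\nn\,b & 11 & 162 & 16{:}\,1 & b\,\nn\,\nn\,b\,\nn & 7 & 162\\
6{:}\,03 & n\,\nn\,\nn\,\nn\,b & 3 & 324 & 16{:}\,2 & a\,\nn\,\nn\,a\,\nn & 5 & 162\\
6{:}\,12 & \nn\,n\,n\,n\,a & 21 & 324 & 17{:}\,03 & b\,c\,c\,\na\,n & 39 & 324\\
7{:}\,03 & \na\,n\,\nn\,\na\,b & 14 & 324 & 17{:}\,1 & b\,c\,c\,b\,\nn & 40 & 162\\
7{:}\,12 & b\,\nn\,n\,b\,a & 31 & 324 & 17{:}\,2 & \na\,c\,c\,\na\,\nn & 20 & 162\\
8{:}\,0123 & c\,c\,c\,c\,\nn & 45 & 54 & 18{:}\,01 & c\,b\,\na\,c\,a & 41 & 324\\
9{:}\,0123 & \nn\,\nn\,\nn\,\nn\,\nn & 1 & 54 & 18{:}\,23 & c\,b\,\na\,c\,b & 42 & 324\\
10{:}\,023 & \na\,c\,\nn\,b\,\na & 19 & 162 & 19{:}\,01 & \nn\,b\,a\,n\,a & 22 & 324\\
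10{:}\,1 & b\,c\,\nn\,b\,b & 38 & 54 & 19{:}\,23 & \nn\,a\,b\,n\,b & 23 & 324\\
11{:}\,01 & c\,\nn\,\nn\,c\,\nn & 13 & 162 & 20{:}\,0 & n\,c\,\nn\,c\,b & 35 & 324\\
11{:}\,23 & c\,n\,n\,c\,\nn & 27 & 162 & 20{:}\,1 & \nn\,c\,n\,c\,b & 35 & 324\\
12{:}\,01 & a\,c\,n\,b\,\na & 28 & 324 & 20{:}\,2 & \nn\,c\,\nn\,c\,\na & 16 & 324\\
12{:}\,2 & a\,c\,\nn\,a\,b & 28 & 162 & 20{:}\,3 & n\,c\,n\,c\,\na & 34 & 324\\
12{:}\,3 & b\,c\,\nn\,b\,b & 29 & 162 & 21{:}\,0 & b\,c\,\nn\,\na\,\nn & 15 & 324\\
13{:}\,0 & c\,b\,\na\,n\,b & 37 & 324 & 21{:}\,1 & a\,c\,n\,b\,\nn & 32 & 324\\
13{:}\,1 & c\,a\,b\,n\,\na & 36 & 324 & 21{:}\,2 & a\,c\,n\,\na\,n & 30 & 324\\
13{:}\,2 & c\,b\,\na\,\nn\,\na & 18 & 324 & 21{:}\,3 & b\,c\,\nn\,b\,n & 33 & 324\\
\hline\hline
\end{array}$
\end{table}

\begin{proof}
We keep the pentagram fixed and let the qubits vary. An isometry $\varphi:V\to\F_2^6$ pulls the three qubits back to three mutually orthogonal non-isotropic lines of $V$, which we call a {\it frame}. There are $|{\rm Sp}(6,2)|/1296=1120$ frames. The letters $X,Y,Z$ order each line cyclically. An {\it orientation} is a choice of these three cyclic orders up to simultaneous reversal, so a frame has four orientations. By Lemma 1, the orbits of $\Lambda$ on pentagrams correspond to the orbits of $S_5$ on frames, and those of $\Gamma$ to the orbits of $S_5$ on oriented frames. An orbit of $l$ oriented frames accounts for $324\,l/120$ pentagrams.

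{\it A model of $V$.} We use the classical model by even subsets of $\{1,\dots,8\}$ modulo complementation, with the form $|x\cap y|\bmod2$. The edges (\ref{order}) can be taken to be
\[
1247,\ 4567,\ 2367,\ 1357,\ 2357,\ 1567,\ 3467,\ 1347,\ 1267,\ 2457 .
\]
The group $S_5$ becomes $G=\langle(12345),(146)(235),(1243)(78)\rangle$. On $\{1,\dots,6\}$ it acts as the sharply 3-transitive group ${\rm PGL}(2,5)$, and its odd elements exchange 7 and 8. It has two orbits on the partitions of $\{1,\dots,6\}$ into three pairs: that of $14|23|56$, of size 5, and that of $12|34|56$, of size 10. Put
\[
\iota=(14)(23),\qquad \tau=(12)(34)(56)(78),\qquad \tau'=(13)(24)(56)(78).
\]
The stabilizer of $\{5,6\}$ is the dihedral group $H=\langle(1243)(78),\tau\rangle$ of order 8.

For disjoint sets $R_1,R_2,R_3$ of odd size, let $[R_1,R_2,R_3]$ be the line with points $R_2\cup R_3$, $R_1\cup R_3$, $R_1\cup R_2$, labeled $X,Y,Z$. On this qubit a vector $x$ has the letter $I$ if the three numbers $|x\cap R_j|$ have equal parity. Otherwise its letter is $X$, $Y$ or $Z$ according as the first, second or third parity is the exceptional one. Below, $a,\dots,h$ denote the eight points in some order. Note that $[a,cde,b]=[b,fgh,a]$, labels included. There are two kinds of frames:
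\[
abc|def|gh=\{[a,b,c],[d,e,f],[g,abc,h]\},\qquad
(ab,cd,ef;g)=\{[a,cdg,b],[c,efg,d],[e,abg,f]\}.
\]
The second is unchanged by rotating the three pairs, and by reversing their cyclic order while replacing $g$ with $h$. Three disjoint pairs thus give two frames. We obtain $280+2\cdot420=1120$ distinct frames, hence all of them.

{\it Orbits on frames.} We distinguish cases by the positions of 7 and 8, beginning with the first kind.
\begin{itemize}\itemsep0pt
\item If $gh=78$, or if 7 and 8 lie in the same triple, 3-transitivity gives one orbit each (rows 1, 2).
\item If they lie in different triples, make $gh=56$. The pair that accompanies 7 has the $H$-orbits $\{14\}$, $\{23\}$ and $\{12,13,24,34\}$ (rows 3--5).
\item If just one of them lies in $gh$, make $gh=68$. The stabilizer is dihedral of order 10. It has two orbits on the pair that accompanies 7, represented by 14 and 23 (rows 6, 7).
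\end{itemize}
For the second kind the cases are as follows.
\begin{itemize}\itemsep0pt
\item Let $\{g,h\}=\{7,8\}$. An element that fixes $14|23|56$ reverses the cyclic order of its pairs exactly when it is odd, so it fixes both frames (rows 8, 9). The two frames on $12|34|56$ are exchanged by $\tau$ (row 10).
\item If 78 is one of the three pairs, bring the frame to the form $(78,cd,ef;5)$. The $H$-orbits on $cd$ are $\{14,23\}$ and $\{12,13,24,34\}$ (rows 11, 12).
\item If 7 and 8 lie in two different pairs, bring it to the form $(75,86,ef;g)$. The remaining group is $\{1,\iota,\tau,\tau'\}$. Here $\tau$ sends the ordered pair $(g,h)$ to $(\tau h,\tau g)$, and likewise for $\tau'$. The orbits are $\{14,41,23,32\}$, $\{12,43\}$, $\{21,34\}$, $\{13,42\}$ and $\{31,24\}$ (rows 13--17).
\item If just one of them lies in a pair, bring it to the form $(75,cd,ef;8)$ with $h=6$. The remaining group $\{1,\iota\}$ has the orbits $\{14\}$, $\{23\}$, $\{12,34\}$ and $\{13,24\}$ on $cd$ (rows 18--21).
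\end{itemize}
This gives the 21 orbits and their sizes $\nu$. The observables in Table 1 follow from the parity rule.

{\it Orbits on oriented frames.} Call the displayed orientation 0, and its image under $\rho_k$ orientation $k$. The symmetries in Table 1 merge orientations into the blocks shown in Table 2. In row 15, for instance, $\tau$ exchanges the first two lines, reversing both, and fixes the third. It therefore exchanges orientations 0 and 3 and fixes 1 and 2. There is no further merging. For $\nu\ge60$ the listed symmetries generate the stabilizer, whose order is $120/\nu$, and for $\nu<60$ different blocks have different types.

The symbols in Table 2 are read off from Table 1 by multiplying out the contexts and applying Lemma 2. For example, the fifth context of row 15 is $YYX,ZZI,XXI,IIX$. It is negative, and its plane contains the negative line $XXI,YYI,ZZI$, so its symbol is $\na$. Either of $\rho_1,\rho_2$ turns this into $b$. Comparing the resulting parameters gives 45 types, with the five stated repetitions.

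{\it Symmetric pentagrams.} An observable is symmetric when the quadratic form that counts its $Y$'s modulo 2 vanishes. This form polarizes to the symplectic form. So does the form $|x|/2\bmod2$ on $V$, which vanishes on all ten edges. A pentagram is therefore symmetric exactly when $\varphi$ carries one quadratic form to the other. This means that each line of the frame has just one point represented by a pair, and that this point is labeled $Y$. It never happens for a frame of the first kind. For an oriented frame of the second kind it happens for exactly one of every 27 cyclic relabelings.
\end{proof}

The splitting of types 28 and 37 agrees with \cite{san}; that of types 24, 35 and 44 is new. The theorem also shows that 33 types, not 34, meet the symmetric Klein quadric. For types $25,26,27,28,33,36,37$ the numbers of symmetric pentagrams are $0,6,6,18,12,12,24$, whereas Table 1 of the arXiv version of \cite{shj} has $1,4,7,19,11,11,25$. The other entries, and the total 336, agree.

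\section{Negative Contexts for Any Number of Qubits}
\begin{theorem}
For $N\ge3$ put $\mu=64^N/(120\cdot2^{19})$ and
\begin{align*}
\alpha&=6\cdot28^N-12\cdot16^N-32\cdot10^N+102\cdot4^N-64,\\
\gamma&=16\,(13^N-2\cdot7^N+1)-4^{3-N}(25^N-2\cdot13^N+1).
\end{align*}
The numbers of $N$-qubit Mermin pentagrams with one, three and five negative contexts are
\[
p_1=5\mu(\Delta+3\alpha+2\gamma),\qquad
p_3=10\mu(\Delta-\alpha-2\gamma),\qquad
p_5=\mu(\Delta-5\alpha+10\gamma).
\]
\end{theorem}

For $N=3$ we have $\mu=1/240$, $\Delta=181\,440$, $\alpha=57\,024$ and $\gamma=12\,960$. This gives 7884, 4104 and 108, in agreement with both \cite{psh} and Table 2, neither of which is used in the proof. For $N=4$ the numbers are 31\,784\,832, 32\,590\,080 and 1\,427\,328. The limiting proportions are $5:10:1$.

The proof separates the qubits by orthogonality of characters, as in the MacWilliams identities. Let $U$ be a binary vector space with an alternating form $\omega$, possibly degenerate, and let $d_1,\dots,d_l\in U$ have sum zero. Put $E=U^*$, so that $\omega\in\bigwedge^2E$. For $x,z,w\in E$, let $|x|$, $|xz|$ and $|xzw|$ count the indices $j$ such that all the named functionals equal 1 on $d_j$. For an alternating form $\beta$ on $E$, viewed also as a functional on $\bigwedge^2E$, define
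\[
B(x,z)=\beta(x,z)+\sum_{j<k}z(d_j)x(d_k),\qquad
\sigma(x,z)=i^{|xz|}(-1)^{B(x,z)},\qquad
\lambda=\sum_{x,z\in E}\sigma(x,z).
\]
Call a two-dimensional subspace $L={\rm span}(x,z)$ {\it even} if $|xz|$ is even. We identify a scalar matrix with its scalar.

\begin{lemma}
If $\varphi$ runs over all form-preserving linear maps $U\to\F_2^{2N}$, injective or not, then
\begin{equation}\label{four}
\sum_\varphi P_{\varphi(d_1)}\cdots P_{\varphi(d_l)}=\mathop{\rm mean}_\beta\ (-1)^{\beta(\omega)}\lambda^N .
\end{equation}
The terms of $\lambda$ with $|xz|$ odd cancel, $\sigma$ has the same value $\sigma(L)$ on all bases of an even subspace $L$, and
\begin{equation}\label{lam}
\lambda=3|E|-2+6\sum_{L\ {\rm even}}\sigma(L).
\end{equation}
\end{lemma}

\begin{proof}
A linear map is a list of pairs $(x_k,z_k)\in E^2$, one for each qubit. It preserves the form when $\sum_kx_k\wedge z_k=\omega$. The indicator of this condition is the mean over $\beta$ of $(-1)^{\beta(\omega)+\sum_k\beta(x_k,z_k)}$. Moving all $X$'s to the left shows that the letters on qubit $k$ multiply to $\sigma(x_k,z_k)(-1)^{\beta(x_k,z_k)}$. This proves (\ref{four}).

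Each of the $3|E|-2$ dependent pairs has $\sigma=1$. For an independent pair, a change of basis fixes $\beta(x,z)$ and permutes the letters $X,Y,Z$. Cyclic permutations preserve their products, and $\sigma(z,x)=(-1)^{|xz|}\sigma(x,z)$. This proves the rest.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We show that the means of $s_1$ and $s_1s_2$ over all embeddings of $V$ are $\alpha/\Delta$ and $\gamma/\Delta$. By Witt's theorem, a uniformly random embedding of $V$ restricts to a uniformly random isometric embedding of any subspace $U$.

{\it One context.} Let $U$ be spanned by the four edges $d_1,\dots,d_4$ at vertex 1. Then $\omega=0$, and $E$ consists of the even-weight words of length 4. The even subspaces are the three that contain $1111$. For $\beta=0$ their signs are those of $XXYY$, $XYXY$ and $XYYX$. As $\beta$ varies they run uniformly over the four triples with product $-1$. By (\ref{lam}), $\lambda$ is 28 with frequency $3/4$ and 4 with frequency $1/4$. The sum (\ref{four}) is thus $(3\cdot28^N+4^N)/4$.

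We now remove the non-injective maps. Those of rank at most one contribute $1+7(q-1)$. Those whose kernel is a single point at infinity contribute $3(q-1)(q-4)/2$, all their products being 1. For each $j$, those with kernel $\{0,d_j\}$ contribute the sum of the signs of all ordered lines of $W(2N-1,2)$. Lemma 3, applied to a line, has $\lambda=10$ and evaluates this sum as $10^N-1-3(q-1)$. What remains is $\alpha/8$, and there are $\Delta/8$ injective maps.

{\it Two contexts.} The product $s_1s_2$ is the product of the observables on $e_{13},e_{14},e_{15},e_{23},e_{24},e_{25}$. Take these as the $d_j$, naming the positions $1,2,3,1',2',3'$, and let $U$ be their span. It has dimension 5 and radical $\{0,e_{12}\}$, and $E$ consists of the even subsets of the six positions. Let $\Sigma$ be the sum (\ref{four}) for $U$, and $\Sigma_0$ the sum for $U/\{0,e_{12}\}$. The kernel of a form-preserving map lies in the radical, so the injective maps contribute $\Sigma-\Sigma_0$. Their number is
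\begin{equation}\label{inj}
(q-1)\frac q2\Big(\frac q4-1\Big)\frac q8\Big(\frac q{16}-1\Big)=\frac{q^2\Delta}{2^{10}} .
\end{equation}

Let $\one$ be the set of all six positions, and put $y_j=\{1,2,3\}\setminus\{j\}$, $y_j'=\{1',2',3'\}\setminus\{j'\}$ and $t_j=\{j,j'\}$. Then $\omega=\sum_jy_j\wedge y_j'$. As $\beta$ varies, $B$ runs over all bilinear forms with $B(x,x)=|x|/2\bmod2$; these satisfy $B(x,z)+B(z,x)=|xz|\bmod2$. The weight in (\ref{four}) is
\[
\chi=(-1)^{\sum_jB(y_j,y_j')}.
\]
The functional $h=B(\,\cdot\,,\one)$ is uniformly distributed over the 16 functionals with $h(\one)=1$.

Permutations of the positions act on the forms $B$ and preserve $\lambda$. The transposition $(1\,1')$ adds $t_1$ to each of $y_2,y_3,y_2',y_3'$. It therefore changes the exponent of $\chi$ by
\[
B(y_1,t_1)+B(t_1,y_1')=B(t_1,\one+t_1)=h(t_1)+1 .
\]
The same holds for $(2\,2')$ and $(3\,3')$, and all three preserve the values $h(t_j)$. So the forms with some $h(t_j)=0$ cancel in $\Sigma$. The four remaining functionals $h$ are permuted transitively, with $\chi$ unchanged. Hence $\Sigma$ is one quarter of the mean of $\chi\lambda^N$ over the forms with
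\[
h(x)=|x\cap\{1,2,3\}|\bmod2 .
\]
The kernel $E_0$ of this $h$ is spanned by the $y_j$ and $y'_j$, and it is the dual of $U/\{0,e_{12}\}$. Both $\Sigma$ and $\Sigma_0$ are thus computed from the 64 possible restrictions of $B$ to $E_0$.

Put $M_{jk}=(-1)^{B(y_j,y_k')}$ and $\eta=-(-1)^{B(y_1,y_2)+B(y_1',y_2')}$. The matrix $M$ is uniform among the 16 sign matrices of order 3 whose rows and columns all have product 1. The sign $\eta$ is uniform and independent of $M$, and $\chi=M_{11}M_{22}M_{33}$. The space $E_0$ has 15 even subspaces. Nine are ${\rm span}(y_j,y_k')$, with sign $M_{jk}$. The other six are $L_\pi=\{0\}\cup\{y_j+y'_{\pi(j)}:j=1,2,3\}$ for $\pi\in S_3$, and bilinearity gives
\[
\sigma(L_\pi)=\eta\,{\rm sgn}(\pi)\prod_jM_{j\pi(j)},\qquad\text{so that}\qquad\sum_\pi\sigma(L_\pi)=\eta\det M .
\]
The value of (\ref{lam}) for $E_0$ is therefore
\[
\lambda_0=46+6\sum_{j,k}M_{jk}+6\eta\det M .
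\]

The space $E$ has 75 even subspaces. Fifteen are ${\rm span}(x,\one)$ with $x$ a pair. Their signs are $-(-1)^{h(x)}$, which add up to $9-6=3$. The others come four at a time from the 15 partitions of the positions into pairs $x,z,w$. Their signs are the three numbers $(-1)^{B(x,z)}$, $(-1)^{B(x,w)}$, $(-1)^{B(z,w)}$ and, for ${\rm span}(x+z,x+w)$, the product of these. The four signs add up to zero unless the first three are equal. Since $h(x)=1+B(x,z)+B(x,w)$, equality means that all three pairs join an unprimed to a primed position. The partition is then a permutation $\pi$, and the sum is $4\sigma(L_\pi)$. Hence
\[
\lambda=94+6\cdot3+24\eta\det M=112+24\eta\det M .
\]
The 16 matrices fall into three classes:
\[
\begin{array}{l|c|c|c|c|c|c}
M&\text{number}&\sum\chi&\sum M_{jk}&\det M&\lambda&\lambda_0\\ \hline
\text{all entries }+1&1&1&9&0&112&100\\
-1\text{ exactly on a }2\times2\text{ submatrix}&9&-3&1&0&112&52\\
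+1\text{ exactly on a permutation}&6&2&-3&\pm4&208\text{ or }16&52\text{ or }4
\end{array}
\]
Averaging over $\eta$ and $M$, we get
\[
\Sigma=\frac{208^N-2\cdot112^N+16^N}{64},\qquad
\Sigma_0=\frac{100^N-2\cdot52^N+4^N}{16}.
\]
Dividing $\Sigma-\Sigma_0$ by (\ref{inj}) gives $\gamma/\Delta$.

{\it Conclusion.} With one, three and five negative contexts, $\sum_vs_v$ equals $3,-1,-5$ and $\sum_{u<v}s_us_v$ equals $2,-2,10$. By Lemma 1 there are $16\mu\Delta$ pentagrams, so
\[
p_1+p_3+p_5=16\mu\Delta,\qquad 3p_1-p_3-5p_5=80\mu\alpha,\qquad 2p_1-2p_3+10p_5=160\mu\gamma .
\]
The stated formulas are the unique solution.
\end{proof}

\section{Signs of Fano Pentads for Any Number of Qubits}
We now take the planes into account as well. A pentagram has {\it sign type} $(k,i,j)$ if it has $k$ negative contexts, if $i$ of these lie in negative planes, and if $j$ of its positive contexts lie in negative planes. Since $k\in\{1,3,5\}$, $0\le i\le k$ and $0\le j\le5-k$, there are $10+12+6=28$ conceivable sign types. A much finer invariant of a numbered pentagram is its {\it signing}, the list of the signs of the 35 lines of its pentad.

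\begin{theorem}
(i) Exactly $17$ sign types occur for $N=3$, and all $28$ occur for every $N\ge4$.

(ii) Over all $N$, exactly $2^{19}$ signings occur. Each is taken by a proportion $2^{-19}+O((5/8)^N)$ of the numbered $N$-qubit pentagrams. Consequently, sign type $(k,i,j)$ has proportion
\[
\frac1{512}\binom5k\binom ki\binom{5-k}j+O\big((5/8)^N\big).
\]
\end{theorem}

\begin{table}[t]
\caption{Four-qubit pentagrams, in the order (\ref{order}), with their negative contexts and negative planes. The last column gives the sign types obtained after the indicated reversals.}
\medskip\centering
\resizebox{\textwidth}{!}{
\begin{tabular}{|l|c|c|l|}
\hline\hline
Pentagram & $s_v=-1$ & $f_v=-1$ & Sign types\\ \hline
\texttt{XXYY ZYYI IXZZ YYZX XIZX ZZIY ZYXX YYXI IIIX XIYX} & 12345 & none & id: $(5,0,0)$; $\rho_2$: $(3,0,0)$\\
\texttt{XZYZ ZIYX IZZY YIZI XYZI ZXIZ ZIXI YIXX IYII XYYI} & 345 & 12 & id: $(3,0,2)$; $\rho_2\rho_4$: $(5,2,0)$\\
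\texttt{IIYY YZYI XIZZ ZZZX IXZX YYIY YZXX ZZXI XXIX IXYX} & 4 & 1235 & id: $(1,0,4)$; $\rho_2\rho_4$: $(3,2,2)$; $\rho_1\rho_2$: $(5,4,0)$\\
\texttt{ZIZX IZII ZZYY IIXZ YIYI YXIY ZXXZ ZIZZ XZXZ YYXZ} & 3 & 2 & $\rho_2$: $(3,0,1)$; $\rho_2\rho_4$: $(5,1,0)$\\
\texttt{ZIXZ IZYY ZZII IIZX YIIY YXYI ZXZX ZIXX XZZX YYZX} & 4 & 234 & $\rho_2$: $(1,0,3)$\\
\texttt{IIYY ZYYI XIXX YYXZ IXXZ YYIY YZZZ YYZI XXIZ XIYZ} & 2 & 12345 & id: $(1,1,4)$\\
\hline\hline
\end{tabular}}
\end{table}

\begin{proof}
(i) Table 2 contains 17 sign types. The other eleven are realized in Table 3. To check that table with Lemma 2, note that a qubit is full on a plane exactly when the context shows at least two of $X,Y,Z$ there. Appending $I$'s gives examples for larger $N$.

(ii) Let $\Omega\subset V$ be the 25 points of the pentad, and fix an ordered basis of $V$. For $p\in V$, let $R_p$ be the ordered product of the observables that $\varphi$ assigns to the basis vectors occurring in $p$, multiplied by $i$ if that product is anti-Hermitian. The multiplication table of the $R_p$ does not depend on $\varphi$ or $N$, and $P_{\varphi(p)}=\varepsilon_pR_p$ with $\varepsilon_p=\pm1$. The sign of a line is thus a fixed sign times the product of its three $\varepsilon_p$. (This familiar observation also explains why the degree of contextuality does not depend on the realization; cf.\ \cite{tlc,mg}.)

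A function $\Omega\to\F_2$ that sums to zero on all 35 lines is linear on each plane. It then sums to zero on each context, and so it comes from $V^*$. The signing is therefore equivalent to the class of $\varepsilon$ in $\F_2^\Omega/V^*$, a group of order $2^{25-6}$. The non-trivial characters of this group are the products $\prod_{p\in D}\varepsilon_p$, where $D\subseteq\Omega$ is non-empty and has sum zero. Up to a constant phase, the sum of such a character over all $\varphi$ is the sum (\ref{four}) with $U=V$ and $\{d_j\}=D$. The number of embeddings is at least a positive constant times $4096^N$. By Fourier inversion it suffices to prove that $|\lambda|\le\frac58\cdot4096$ for every $D$ and $\beta$.

First, the trilinear form $t(x,z,w)=|xzw|\bmod2$ on $V^*$ is not zero. Indeed, the graph $K_5$ and the triangles 123 and 124 all take the value 1 at just one point of $\Omega$, namely $e_{12}$. Likewise the triangles 124, 135 and 125 single out $e_{12}+e_{13}$. By symmetry any point of $\Omega$ can be singled out, and we choose one in $D$.

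If the alternating form $|xz|\bmod2$ is not zero, it equals 1 on at least $3/8$ of all pairs. These terms cancel by Lemma 3, and the bound follows. If it is zero, then $\sigma=\pm1$ and $t$ is alternating. From $|x(z+w)|=|xz|+|xw|-2|xzw|$ we get
\[
\sigma(x,z+w)=\sigma(x,z)\,\sigma(x,w)\,(-1)^{t(x,z,w)} .
\]
Thus $\sum_z\sigma(x,z)$ is a quadratic Gauss sum, of modulus at most 32 whenever $t(x,\cdot,\cdot)\ne0$. The radical of a non-zero alternating trilinear form has codimension at least 3, so this applies to at least 56 of the 64 vectors $x$. Hence $|\lambda|\le8\cdot64+56\cdot32=\frac9{16}\cdot4096$, as required.

Finally, changing $\varepsilon$ at an edge changes $s_v$ at its two ends, while changing it at a point at infinity of plane $v$ changes only $f_v$. The map from signings to the $2^9$ lists $(s_v,f_v)_v$ with $\prod_vs_v=-1$ is therefore affine and onto. Its fibers have equal size, which gives the last formula.
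\end{proof}

\section{Concluding Remarks}
Up to the symmetries of the signed polar space there are exactly 50 three-qubit pentagrams, and Table 2 gives the size of every orbit. Their sign statistics are far from typical. Almost two thirds of them have a single negative context, whereas from $N=4$ on all 28 sign types are present, and in the limit the signs are as random as the multiplication rules permit. For $N\ge4$ we have not classified the orbits, and the frequencies of the sign types are determined only asymptotically. Formula (\ref{four}) shows that the number of numbered pentagrams with any given signing is a fixed finite combination of $N$-th powers. Making these combinations explicit, as Theorem 2 does for the contexts, is a finite problem that does not depend on $N$.

\end{document}
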